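\documentclass[runningheads]{llncs}
\usepackage{enumitem}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sw}{\Sigma^{w}}
\newcommand{\Pw}{\Pi^{w}}
\newcommand{\SB}{\mathbf{\Sigma}^{0}}
\newcommand{\PB}{\mathbf{\Pi}^{0}}
\newcommand{\DB}{\mathbf{\Delta}^{0}}
\newcommand{\W}{\mathcal W}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{The Borel Ranks and Wadge Degrees of Weak Tree Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Borel Ranks and Wadge Degrees of Weak Tree Languages}
\institute{}
\maketitle

\begin{abstract}
Weak alternating automata recognize the languages of infinite trees that are definable in Weak Monadic Second Order Logic. Such a language can be measured by the number of ranks that an automaton needs for it, or by its topological complexity. I prove Murlak's conjecture that its weak index equals its Borel rank. More generally, if two B\"uchi languages are separated by a Boolean combination of $\SB_n$ sets, those sets can be chosen recognizable by weak automata of index $(1,n+1)$. I also show that the Wadge hierarchy of weak languages has height exactly $\varepsilon_0$, matching the lower bound of Duparc and Murlak.
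\end{abstract}

\section{Introduction}
A language of infinite binary trees is \emph{weak} if it is recognized by a weak alternating automaton or, equivalently, if it is definable in Weak Monadic Second Order Logic \cite{rabin,mss}. Counting the ranks used by an automaton gives the \emph{weak index hierarchy}, which is strict \cite{mostowski}. Weak languages are also Borel sets of finite rank, and they occur at every finite rank \cite{skurczynski}. In one direction the two classifications are easy to compare: an automaton of index $(1,n+1)$ recognizes a $\SB_n$ set \cite{duparcmurlak}.

Murlak \cite{murlakweak} conjectured the converse, that every weak $\SB_n$ language has an automaton of index $(1,n+1)$, and proved it for deterministic languages. It was later established for the languages of game automata \cite{fms} and, for $n=2$, for all regular languages \cite{cms}.

A finer classification is given by continuous reductions. The resulting \emph{Wadge hierarchy} has height $\omega^\omega$ for regular languages of infinite words \cite{wagner} and $\omega^{\omega\cdot 3}+3$ for deterministic tree languages \cite{murlakwadge}, and its lowest levels are understood for all regular tree languages \cite{bcps}. Duparc and Murlak \cite{duparcmurlak} showed that for weak languages its height is at least $\varepsilon_0$, and left its exact value open.

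As far as I know, both questions have remained unanswered. This work settles them: Murlak's conjecture holds at every level (Theorem \ref{thm:index} and Corollary \ref{coro:index}), and the height is exactly $\varepsilon_0$ (Theorem \ref{thm:height}).

The use of stairs here for Boolean combinations comes from Team Semantics. Galliani \cite{galliani} obtained a Boolean normal form for doubly strongly first order dependencies in two steps. If the normal form fails, there are arbitrarily long \emph{stairs} of relations that lie alternately inside and outside the dependency. These can be assembled into an infinite stair, whose limit contradicts the assumed bound on complexity. Here the stairs are made of trees and ordered by weak automata. We will extend the runs on all their steps together, forever, and a generic limit will contradict the assumed bound on Borel complexity.

Alternating chains go back to Hausdorff, and appear in automata theory in \cite{bcps,placezeitoun}. Our category argument is modelled on Louveau's separation theorem \cite{louveau}, and is related to the back-and-forth constructions of Ash and Knight \cite{ashknight}. The nested stairs used below are the iterated labelled trees of Selivanov and of Kihara and Montalb\'an \cite{km,selivanov}.

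\section{Preliminaries}
\subsection{Notation}
A \emph{tree} over a finite alphabet $A$ is a map $t:\{0,1\}^*\to A$. We write $t_v$ for its subtree at the node $v$, and $\Tr$ for the space of all trees with the product topology. A \emph{prefix} $p$ is a map into $A$ from a finite, possibly empty, set of nodes closed under ancestors. Its \emph{ports} are the minimal nodes outside its domain, and $[p]$ is the clopen set of the trees that extend it.

A set $X$ \emph{separates} $K_0$ from $K_1$ if $K_0\subseteq X$ and $X\cap K_1=\emptyset$. For a class of sets $\Gamma$, the class $D_m(\Gamma)$ consists of the sets
\[
\{t : t\in V_i \text{ for an odd number of indexes } i\},
\]
where $V_1\supseteq\dots\supseteq V_m$ are in $\Gamma$. Thus $D_1(\Gamma)=\Gamma$. If $\Gamma$ is a lattice containing $\emptyset$ and the whole space, every Boolean combination of its members lies in some $D_m(\Gamma)$. The natural sum of ordinals is written $\oplus$.

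\subsection{Automata}
A \emph{B\"uchi automaton} has a finite set of states $Q$, transitions $\Delta\subseteq Q\times A\times Q\times Q$ and accepting states $F\subseteq Q$. A \emph{run from $q$} on a tree labels the nodes with states according to $\Delta$, with $q$ at the root. It is \emph{accepting} if every branch visits $F$ infinitely often. We write $L_q$ for the set of trees that have an accepting run from $q$, and call such sets \emph{B\"uchi languages}.

A run on a prefix labels its domain and its ports. It is \emph{productive} if every port has a proper ancestor whose state is in $F$. By K\"onig's Lemma, every accepting run has a productive restriction to some prefix.

A \emph{weak automaton} is an alternating tree automaton whose states have natural numbers as ranks, with no transition decreasing the rank. The existential player wins an infinite play if its eventual rank is even. The automaton has \emph{index} $(a,b)$ if its ranks lie between $a$ and $b$. For $n\geq 1$, we write $\Sw_n$ and $\Pw_n$ for the classes of languages recognized with index $(1,n+1)$ and $(0,n)$ respectively.

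\begin{proposition}[\cite{rabin,mss,duparcmurlak}]\label{propo:weak}
The class $\Sw_n$ contains $\emptyset$ and $\Tr$ and is closed under finite unions and intersections. The complements of its members form $\Pw_n$. Moreover, $\Sw_n\cup\Pw_n\subseteq\Sw_{n+1}$ and $\Sw_n\subseteq\SB_n$. A language is weak if and only if both it and its complement are B\"uchi languages.
\end{proposition}

\subsection{Borel Sets and Wadge Degrees}
By a \emph{space} we mean a subspace of $\Tr$ or of the Baire space. In any such space $\SB_j$ has the \emph{reduction property}: countably many $\SB_j$ sets can be shrunk to pairwise disjoint $\SB_j$ sets with the same union (\cite{kechris}, Theorem 22.16).

We write $X\leq_W Y$ if $X$ is the preimage of $Y$ under a continuous map. A set is \emph{self-dual} if it reduces to its complement. Identifying mutually reducible sets, and each set with its complement, we obtain the \emph{Wadge levels}. Since $\Tr$ is homeomorphic to a retract of the Baire space, every tree language has the level of a subset of the Baire space.

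\begin{theorem}[see \cite{vanwesep}]\label{thm:wadge}
The levels of the Borel subsets of the Baire space are well-ordered by reducibility. The successor of a self-dual level is not self-dual.
\end{theorem}

The \emph{height} of the Wadge hierarchy of weak languages is the order type of the set of levels that contain a weak language, over any finite alphabet.

\subsection{Frames}
A \emph{skeleton} is a countable rooted tree without infinite branches, ordered so that the root is least. The \emph{rank} of a vertex is the least ordinal greater than the ranks of its children.

\begin{definition}[Frame]
A \emph{$0$-frame} is a single point. An \emph{$(n+1)$-frame} $T$ is a skeleton with an $n$-frame $T_u$ attached to every vertex $u$. Its \emph{points} are the pairs $(u,x)$ where $x$ is a point of $T_u$. We write $T\up u$ for the frame formed by the vertices $\geq u$.

The \emph{height} of a frame is the supremum of the ranks of the vertices of all the skeletons that occur in it, at any depth. A frame is \emph{small} if its height is less than $\omega^\omega$.
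\end{definition}

A point of an $n$-frame is thus a sequence $x=x_1\dots x_n$ of vertices. The \emph{origin} $o$ is the point whose coordinates are all roots, and $x|j$ is the point that begins with $x_1\dots x_j$ and continues with roots. We write $x\leq_j y$ if $x$ and $y$ agree on the first $j-1$ coordinates and $x_j\leq y_j$. Observe that, for $j>1$,
\begin{equation}\label{eq:flip}
x\leq_j y \ \Rightarrow\ y\leq_{j-1}x.
\end{equation}
A \emph{homomorphism} $h:S\to T$ of $n$-frames is a map on points that preserves every $\leq_j$. Equivalently, it consists of a monotone map of skeletons, also written $h$, and of homomorphisms $S_u\to T_{h(u)}$.

A \emph{$Q$-labelled frame} $(T,\lambda)$ carries a map $\lambda$ from points to $Q$. For labelled frames, $S\leq T$ means that there is a homomorphism from $S$ to $T$ that preserves labels.

\begin{definition}[Admissible Map]
Every map from a space to a $0$-frame is \emph{$j$-admissible}. A map $g$ from a space $X$ to the points of an $(n+1)$-frame $T$ is \emph{$j$-admissible} if, for every vertex $u$,
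\begin{enumerate}
\item $g^{-1}(T\up u)$ is $\SB_j$ in $X$;
\item on the subspace $g^{-1}(T_u)$, the map $g$ is $(j+1)$-admissible as a map to $T_u$.
\end{enumerate}
\emph{Admissible} means $1$-admissible. For a $\{0,1\}$-labelled frame $(T,\lambda)$, we write $\Gamma_T$ for the class of the sets $\{t:\lambda(g(t))=1\}$ with $g$ admissible.
\end{definition}

Precomposition with a continuous map preserves $j$-admissibility. Hence $\Gamma_T$ is closed downwards under $\leq_W$, and the next theorem applies to tree languages too. Its first part rests on Laver's theorem about labelled trees. The description of $\Gamma_T$ by families of sets used here is Selivanov's.

\begin{theorem}[\cite{km,selivanov}]\label{thm:km}
Let $n\geq 1$.
\begin{enumerate}
\item For finite $Q$, the $Q$-labelled $n$-frames are well-quasi-ordered by $\leq$.
\item For $\{0,1\}$-labelled $n$-frames, $S\leq T$ implies $\Gamma_S\subseteq\Gamma_T$.
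\item Every $\DB_{n+1}$ subset $X$ of the Baire space is in $\Gamma_T$ for some $\{0,1\}$-labelled $n$-frame $T$. If $X$ is not self-dual, $T$ can be chosen so that a subset $Y$ of the Baire space is in $\Gamma_T$ exactly when $Y\leq_W X$.
\end{enumerate}
\end{theorem}

\section{Refutations and Persistent Classes}\label{sec:persistent}
Fix $n\geq 1$ and a B\"uchi automaton with set of states $Q$. Both of our problems can be phrased in terms of the following notion.

\begin{definition}[Refutation]
A \emph{refutation} of a $Q$-labelled $n$-frame $(T,\lambda)$ is an admissible map $g:\Tr\to T$ such that $t\notin L_{\lambda(g(t))}$ for every tree $t$.
\end{definition}

For example, let $T$ have two points $o\leq_n x$, labelled $q_0$ and $q_1$. Then $g$ is a refutation exactly when $g^{-1}(x)$ is a $\SB_n$ set that separates $L_{q_0}$ from $L_{q_1}$.

We will need to make an arbitrary point into the origin:

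\begin{lemma}\label{lem:reroot}
For every frame $T$ and point $z$ there are a frame $T^z$, finite if $T$ is, and a homomorphism $\kappa:T^z\to T$ with $\kappa(o)=z$, such that whenever $\kappa(x)\leq_j y$ there is some $y'\geq_j x$ with $\kappa(y')=y$.
\end{lemma}
\begin{proof}
For a $0$-frame take the identity. For $z=(u,z')$, let $T^z$ consist of a new root, carrying $(T_u)^{z'}$, and of a copy of $T\up u$ above it. The map $\kappa$ is the identity on the copy and is the inductively given map into $T_u$ on the root.

If $x$ is in the copy, or if $j=1$, take for $y'$ the copy of $y$. Otherwise $y$ is in $T_u$ and the induction hypothesis applies. \qed
\end{proof}

\begin{definition}[Persistent Class]
A class $\W$ of $Q$-labelled $n$-frames, closed under isomorphisms, is \emph{persistent} if every $(T,\lambda)\in\W$ satisfies the following:
\begin{description}
\item[P1:] $(T^z,\lambda\circ\kappa)\in\W$ for every point $z$.
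\item[P2:] There are a prefix $p$ and, for every point $x$, a run $\rho_x$ on $p$ from $\lambda(x)$, such that $\rho_o$ is productive and $(T,\,x\mapsto\rho_x(v))\in\W$ for every port $v$.
\end{description}
\end{definition}

The next lemma is the limit step of the argument, and it is common to both of our main results.

\begin{lemma}\label{lem:limit}
No member of a persistent class has a refutation.
\end{lemma}
\begin{proof}
Let $\W$ be persistent. A \emph{diagram} $c$ consists of a prefix $p$, an $n$-frame $T$ and runs $(\rho_x)_{x\in T}$ on $p$, such that $(T,\,x\mapsto\rho_x(v))\in\W$ for every port $v$. A \emph{condition} is a pair $(c,x)$ where $x$ is a point of $T$. We take all vertices from a fixed countable set, so that the conditions form a set.

Say that $(c',x')$ \emph{extends} $(c,x)$ if $p'$ extends $p$ and there is a relation $Z\subseteq T\times T'$ containing $(x,x')$ such that, for all $(y,y')\in Z$,
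\begin{itemize}
\item $\rho'_{y'}$ extends $\rho_y$;
\item for every $j$ and every $z\geq_j y$ there is some $z'\geq_j y'$ with $(z,z')\in Z$.
\end{itemize}
This is a preorder, and by definition it has the following property:
\begin{itemize}
\item[$(*)$] If $(c',x')$ extends $(c,x)$ and $x\leq_j y$, then $(c',y')$ extends $(c,y)$ for some $y'\geq_j x'$.
\end{itemize}

Call the extension \emph{productive} if the part of $\rho'_{x'}$ starting at each port of $p$ is productive. Every condition $(c,x)$ has a productive extension. Indeed, pass to $T^x$ and give each of its points $y$ the run $\rho_{\kappa(y)}$. By P1 this is a diagram. Now continue the prefix and the runs at every port as in P2. The resulting diagram, together with its origin, extends $(c,x)$ through $Z=\{(\kappa(y),y):y\in T^x\}$, by Lemma \ref{lem:reroot}.

For a condition $d$, let $\Omega_d$ be the set of sequences $d=d_0,d_1,\dots$ in which each term extends the previous one. With the topology generated by initial segments, it is completely metrizable. The sequences with infinitely many productive steps form a dense $G_\delta$ set. Along such a sequence the prefixes converge to a tree, which depends continuously on the sequence, and the runs of the distinguished points converge to an accepting run on that tree.

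Say that $d$ \emph{forces} $X\subseteq\Tr$ if the limit tree is in $X$ for comeagerly many sequences of $\Omega_d$. The sequences that begin with $d_0,\dots,d_m$ form a copy of $\Omega_{d_m}$ with the same limits. So the Baire Category Theorem and the Baire property of Borel sets give the following facts.
\begin{enumerate}[label=(\alph*)]
\item A forced set is nonempty and is forced by all extensions. The sets forced by $d$ are closed under supersets and countable intersections.
\item If $d$ does not force a Borel set, some extension of $d$ forces its complement.
\item If $d$ forces a countable union of Borel sets, some extension of $d$ forces one of them.
\item $(c,x)$ forces $[p]\cap L_q$, where $q$ is the initial state of $\rho_x$.
\end{enumerate}

\noindent\emph{Claim.} If $x\leq_j y$ and $(c,y)$ forces a $\PB_j$ set $X$, then $(c,x)$ forces $X$.

We argue by induction on $j$. Suppose that $(c,x)$ does not force $X$. If $j=1$, some sequence starting at $(c,x)$ has its limit outside the closed set $X$. Hence some extension $(c',x')$ has $[p']\cap X=\emptyset$. The condition $(c',y')$ given by $(*)$ then forces both $[p']$ and $X$, which is impossible.

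If $j>1$, by (b) and (c) some extension $(c',x')$ forces a $\PB_{j-1}$ set $Y$ disjoint from $X$. Take $y'$ as in $(*)$. By (\ref{eq:flip}) we have $y'\leq_{j-1}x'$, so $(c',y')$ forces $Y$ by the induction hypothesis. But it extends $(c,y)$, so it also forces $X$. This contradiction proves the Claim.

\smallskip
Now let $(T,\lambda)\in\W$ and let $g:\Tr\to T$ be admissible. For every initial segment $x_1\dots x_j$ of a point, choose a $\SB_j$ set $V_{x_1\dots x_j}\subseteq\Tr$ such that, whenever $g(t)$ begins with $x_1\dots x_{j-1}$,
\[
t\in V_{x_1\dots x_j}\iff g(t)_j\geq x_j.
\]
Choose $\Tr$ itself if $x_j$ is a root. Put $U_x=\bigcap_{j\leq n}V_{x_1\dots x_j}$. Then $U_o=\Tr$, and $U_{y|j}$ is a $\SB_j$ set containing $g^{-1}(y)$.

Let $c_0$ be the diagram given by $(T,\lambda)$ on the empty prefix. Call a point $x$ \emph{reached} if some extension of $(c_0,x)$ forces $U_x$. The origin is reached. Say that $y$ is \emph{beyond} $x$ if $x\leq_j y$ and $x_j\neq y_j$ for some $j$. There is no infinite sequence of points each beyond the previous one, since the least $j$ used infinitely often would give an infinite branch in a skeleton. So we may choose a reached point $x$ with no reached point beyond it.

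By (c), some extension $(c,x')$ of $(c_0,x)$ forces $U_x\cap g^{-1}(y)$ for some point $y$. Suppose that $y\neq x$, and let $j$ be the first coordinate at which they differ. Since $U_x\cap g^{-1}(y)$ is nonempty, $x_j<y_j$. By $(*)$, some $(c,y')$ with $y'\geq_j x'$ extends $(c_0,y|j)$.

As $(c,x')$ forces $U_{y|j}$, the Claim shows that $(c,y')$ does not force the complement of $U_{y|j}$. By (b), $y|j$ is reached. But it is beyond $x$, a contradiction.

Therefore $y=x$. By (a) and (d) there is a tree $t\in L_{\lambda(x)}$ with $g(t)=x$, and so $g$ is not a refutation. \qed
\end{proof}

\section{Characterizing the Weak Index}
Choose finite families $\mathcal F_{j,k}\subseteq\Sw_j$ that increase with $k$ and exhaust $\Sw_j$, in such a way that $\mathcal F_{j+1,k}$ contains the members of $\mathcal F_{j,k}$ and their complements. Write $s\preceq_{j,k}t$ if every member of $\mathcal F_{j,k}$ that contains $s$ also contains $t$.

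By Proposition \ref{propo:weak}, the sets closed upwards under $\preceq_{j,k}$ are in $\Sw_j$, and those closed downwards are in $\Pw_j$. Also, $s\preceq_{j+1,k}t$ implies both $s\preceq_{j,k}t$ and $t\preceq_{j,k}s$.

\begin{definition}[$k$-Model]
A \emph{$k$-model} of a finite $Q$-labelled $n$-frame $(T,\lambda)$ is a family of trees $t^x\in L_{\lambda(x)}$ such that $x\leq_j y$ implies $t^x\preceq_{j,k}t^y$.
\end{definition}

The trees of a $k$-model need not share a prefix on which the run of the origin is productive. The next lemma shows that all the runs can nonetheless be moved onto such a prefix.

\begin{lemma}\label{lem:models}
The finite labelled $n$-frames that have $k$-models for every $k$ form a persistent class.
\end{lemma}
\begin{proof}
Call this class $\W$. Property P1 holds because $k$-models pull back along homomorphisms. For P2, fix $(T,\lambda)\in\W$.

We first arrange the points of $T$ in a single finite tree. The \emph{level} of $x\neq o$ is the last $j$ such that $x_j$ is not a root. The \emph{predecessor} $x^-$ is obtained by replacing $x_j$ with its parent and continuing with roots.

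A family $t^x\in L_{\lambda(x)}$ is a $k$-model as soon as $t^{x^-}\preceq_{j,k}t^x$ for all $j$ and all $x$ of level $j$. Indeed, steps of level greater than $j$ lead from $x$ to $x|j$, so $t^x$ and $t^{x|j}$ are $\preceq_{j,k}$-equivalent. And if $x\leq_j y$, steps of level $j$ lead from $y|j$ to $x|j$.

Let $E(x)$ consist of $x$ and of its descendants in this tree. For $\mu:E(x)\to Q$ define recursively
\[
M^k_\mu=L_{\mu(x)}\cap\bigcap_{y:\,y^-=x}H^k_{\mu\restriction E(y)},
\]
where, for $y$ of level $j$ and $\nu:E(y)\to Q$, the set $H^k_\nu\in\Pw_j$ is the downward closure of $M^k_\nu$ under $\preceq_{j,k}$. These sets decrease with $k$. A labelling $\mu$ of the whole of $T$ has a $k$-model if and only if $M^k_\mu\neq\emptyset$.

A \emph{run from $\mu$} is a family of runs from the states $\mu(y)$, that is, a run of the product automaton with states $Q^{E(x)}$. We write $\mu_v$ for its state at $v$.

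\smallskip
\noindent\emph{Claim.} For all $x$ and $k$ there is some $k'$ with the following property. Let $\mu:E(x)\to Q$, let $t\in M^{k'}_\mu$, let $\rho$ be an accepting run on $t$ from $\mu(x)$, and let $p$ be a prefix of $t$. Then there is a run from $\mu$ on $p$, with $x$-component $\rho\restriction p$, such that $t_v\in M^k_{\mu_v}$ for every port $v$.

We argue by induction on the size of $E(x)$. Let $y^-=x$, let $j$ be the level of $y$, and let $\nu:E(y)\to Q$. Say that $\nu$ \emph{fails} on a prefix of a tree $s$ if no run from $\nu$ on that prefix has $s_v\in H^k_{\nu_v}$ at all its ports. Let $B_\nu$ be the set of the trees that have a prefix on which $\nu$ fails.

Then $B_\nu\in\Sw_j$. To see this, use the subsets $N$ of $Q^{E(y)}$ as states of rank $1$, starting from $\{\nu\}$. In state $N$, at a node with letter $a$, the existential player has two options:
\begin{itemize}
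\item pass control to an automaton of index $(1,j+1)$ which checks that the current subtree is outside $H^k_\xi$ for all $\xi\in N$;
\item send sets $N_0$ and $N_1$ to the two children, such that every product transition $(\xi,a,\xi_0,\xi_1)$ with $\xi\in N$ has $\xi_0\in N_0$ or $\xi_1\in N_1$.
\end{itemize}
A winning strategy must take the first option on every branch. By K\"onig's Lemma it determines a prefix, and $\nu$ fails on this prefix by induction from the ports. Conversely, given a prefix on which $\nu$ fails, the player wins by sending to each node the set of all labellings that fail on the remaining part of the prefix.

By the induction hypothesis for $y$, and since $M^k_\xi\subseteq H^k_\xi$, we have $M^{k'}_\nu\cap B_\nu=\emptyset$ for all large $k'$. For all large $k'$ we also have $B_\nu\in\mathcal F_{j,k'}$, and then $H^{k'}_\nu\cap B_\nu=\emptyset$. Choose one $k'$ that serves for the finitely many $y$ and $\nu$.

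If $t\in M^{k'}_\mu$, it follows that none of the labellings $\mu\restriction E(y)$ fails on $p$. The runs that witness this, together with $\rho\restriction p$, prove the Claim.

\smallskip
Since $T$ has finitely many labellings, there is some $k$ such that each of them that has a $k$-model is in $\W$. Apply the Claim to $o$ and this $k$. Take $t\in M^{k'}_\lambda$, an accepting run $\rho$ on $t$ from $\lambda(o)$, and a prefix on which $\rho$ is productive. The runs that we obtain satisfy P2. \qed
\end{proof}

We can now compare the two hierarchies.

\begin{theorem}\label{thm:index}
Let $K_0$ and $K_1$ be B\"uchi languages and let $n,m\geq 1$. Then the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item Some set in $D_m(\Sw_n)$ separates $K_0$ from $K_1$;
\item Some set in $D_m(\SB_n)$ separates $K_0$ from $K_1$;
\item For some $k$ there is no stair $t^0\preceq_{n,k}t^1\preceq_{n,k}\dots\preceq_{n,k}t^m$ with $t^i\in K_{i\bmod 2}$ for all $i$.
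\end{enumerate}
\end{theorem}
\begin{proof}
We prove a cycle of implications.
\begin{description}
\item[i) $\Rightarrow$ ii)] This holds because $\Sw_n\subseteq\SB_n$.

\item[ii) $\Rightarrow$ iii)] Take one B\"uchi automaton with states $q_0$ and $q_1$ such that $L_{q_i}=K_i$. Let $T$ be the $n$-frame whose points form a chain $0\leq_n 1\leq_n\dots\leq_n m$, and label the point $i$ with $q_{i\bmod 2}$.

If $V_1\supseteq\dots\supseteq V_m$ define the separating set, then $g(t)=|\{i:t\in V_i\}|$ is a refutation of $T$. By Lemmas \ref{lem:limit} and \ref{lem:models}, $T$ has no $k$-model for some $k$. A stair would be such a model.

\item[iii) $\Rightarrow$ i)] For $1\leq i\leq m$, let $V_i$ be the set of the trees $t$ such that $t^{i-1}\preceq_{n,k}t$ for some stair $t^0,\dots,t^{i-1}$. These sets decrease. They are closed upwards, and hence in $\Sw_n$.

Suppose that $t$ is in exactly $i$ of them. Then $t\notin K_{i\bmod 2}$: otherwise $t$ could serve as the step $t^i$ of a stair, which would give $t\in V_{i+1}$ if $i<m$ and would contradict iii) if $i=m$. So $i$ is odd on $K_0$ and even on $K_1$, as required. \qed
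\end{description}
\end{proof}

In particular, Murlak's conjecture holds:

\begin{corollary}\label{coro:index}
Let $L$ be a weak language or, more generally, a B\"uchi language. Then $L\in\SB_n$ if and only if $L\in\Sw_n$, and $L\in\PB_n$ if and only if $L\in\Pw_n$. Likewise, $L$ is a Boolean combination of $\SB_n$ sets if and only if it is a Boolean combination of $\Sw_n$ languages.
\end{corollary}
\begin{proof}
For weak $L$, apply Theorem \ref{thm:index} to $L$ and its complement, in either order. The general case follows because every Borel B\"uchi language is weak \cite{sw}. \qed
\end{proof}

\section{Bounding the Wadge Degrees}
In this section we apply Lemma \ref{lem:limit} to infinite frames, and show that only the small ones matter. We need three constructions. The first is a combinatorial form of Wadge's Lemma.

\begin{lemma}\label{lem:duality}
Let $S$ and $T$ be $n$-frames.
\begin{enumerate}
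\item Every homomorphism $e:S\to S$ fixes some point.
\item For every $Z\subseteq S\times T$, there is a homomorphism $h:S\to T$ with $(y,h(y))\in Z$ for all $y$, or there is a homomorphism $f:T\to S$ with $(f(x),x)\notin Z$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are trivial for $n=0$, and we proceed by induction. For the first, the images of the root under the iterates of $e$ increase, so they stabilize at a vertex $u$. Apply the induction hypothesis to $S_u$.

For the second, call a pair of vertices $(u,w)$ \emph{good} if some homomorphism $S_u\to T_w$ stays inside $Z$. By the induction hypothesis, if the pair is not good then some homomorphism $T_w\to S_u$ stays outside $Z$. Call $(u,w)$ \emph{winning} if some monotone map from the vertices $\geq u$ to the vertices $\geq w$ consists of good pairs. If the pair of roots is winning, we obtain $h$.

Otherwise we define $f$ on vertices, from the root up. Given $w$, let $u$ be the root of $S$ if $w$ is the root, and the image of the parent of $w$ otherwise. Inductively, $(u,w)$ is not winning. Choose $f(w)\geq u$ maximal such that $(f(w),w)$ is not winning.

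Then $(u',w)$ is winning for every child $u'$ of $f(w)$, so $(f(w),w)$ cannot be good. Also, $(f(w),w')$ is not winning for any child $w'$ of $w$, so the construction continues. We obtain a monotone map with no good pairs, and it extends to the required homomorphism. \qed
\end{proof}

The second construction runs two admissible maps side by side.

\begin{lemma}\label{lem:product}
Let $g_1:X\to S_1$ and $g_2:X\to S_2$ be $j$-admissible maps to $n$-frames of heights at most $\gamma_1$ and $\gamma_2$. Then there are an $n$-frame $S$ of height at most $\gamma_1\oplus\gamma_2$, a $j$-admissible map $G:X\to S$ and homomorphisms $\pi_i:S\to S_i$ such that $\pi_i\circ G=g_i$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For the induction step, the vertices of $S$ are the finite sequences $\sigma$ of pairs of vertices that start at the pair of roots and, at each step, move one coordinate to a child. If $\sigma$ ends in $(u_1,u_2)$, its rank is at most the natural sum of the ranks of $u_1$ and $u_2$. For such a $\sigma$ put
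\[
C_\sigma=g_1^{-1}(S_1\up u_1)\cap g_2^{-1}(S_2\up u_2).
\]
Let $U_\sigma=X$ for the root. Given $U_\sigma$, apply the reduction property to the sets $U_\sigma\cap C_\tau$, for $\tau$ a child of $\sigma$, to obtain disjoint $\SB_j$ sets $U_\tau$.

For each $t$, the vertices $\sigma$ with $t\in U_\sigma$ form a finite path from the root. Let its last vertex be the first coordinate of $G(t)$. This vertex ends in the pair of the first coordinates of $g_1(t)$ and $g_2(t)$, and $G^{-1}(S\up\sigma)=U_\sigma$. The frames $S_\sigma$ and the remaining coordinates are given by the induction hypothesis, applied with $j+1$ to the set of the $t$ sent to $\sigma$. \qed
\end{proof}

The third construction searches countably many maps for a value other than the origin.

\begin{lemma}\label{lem:join}
Let $T$ be an $n$-frame. For each $i$ in a countable set, let $X_i$ be $\SB_j$ in $X$, let $G_i:X_i\to S_i$ be a $j$-admissible map to an $n$-frame of height at most $\gamma$, and let $h_i:S_i\to T$ be a homomorphism.

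Then there are an $n$-frame $S$ of height at most $\gamma+1$, a $j$-admissible map $G:X\to S$ and a homomorphism $h:S\to T$ such that every $t\in X$ satisfies one of the following:
\begin{enumerate}
\item $h(G(t))=h_i(G_i(t))\neq o$ for some $i$ with $t\in X_i$;
\item $h(G(t))=o$, and $h_i(G_i(t))=o$ for all $i$ with $t\in X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Again the case $n=0$ is trivial. For the induction step, let $r$ be the root of $T$. The sets $\{t\in X_i:h_i(G_i(t))\notin T_r\}$ are $\SB_j$ in $X$. Reduce them to disjoint sets $V_i$, and let $Y=X\setminus\bigcup_iV_i$.

For every $i$ and every vertex $u$ of $S_i$ with $h_i(u)=r$, consider the set of the $t\in Y\cap X_i$ with $G_i(t)\in(S_i)_u$. It is a difference of $\SB_j$ subsets of $Y$, and hence $\SB_{j+1}$ in $Y$. Apply the induction hypothesis to $Y$, to $T_r$ and to the restrictions of the $G_i$ to these sets. This gives $S'$, $G'$ and $h'$.

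Let $S$ have a root that carries $S'$. Above it place, for every $i$, a copy of the part of $S_i$ whose vertices are not sent to $r$. Let $h$ be $h'$ on the root and $h_i$ on the $i$-th copy. Let $G$ be $G'$ on $Y$ and $G_i$ on $V_i$.

For a vertex $u$ of the $i$-th copy we have $G^{-1}(S\up u)=V_i\cap G_i^{-1}(S_i\up u)$, so $G$ is $j$-admissible. The first alternative holds on every $V_i$, and on $Y$ the conclusion is that of the induction hypothesis. \qed
\end{proof}

Together with Lemma \ref{lem:limit}, these constructions bound the height that a refutation can require.

\begin{theorem}\label{thm:small}
If a $Q$-labelled $n$-frame $T$ has a refutation, then so does some small $S\leq T$. In particular, if $T$ is $\{0,1\}$-labelled and a weak language $L$ is in $\Gamma_T$, then $L\in\Gamma_S$ for some small $S\leq T$.
\end{theorem}
\begin{proof}
Let $\W$ be the class of the labelled $n$-frames $T$ such that no small $S\leq T$ has a refutation. By Lemma \ref{lem:limit}, it suffices to show that $\W$ is persistent. Property P1 is clear.

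By Theorem \ref{thm:km}, there are finitely many small labelled frames $(S_i,\lambda_i)$, with refutations $g_i$, such that $T\in\W$ if and only if $S_i\not\leq T$ for all $i$. Choose $\ell\in\mathbb N$ so that all their heights are less than $\omega^\ell$.

Suppose that P2 fails for $(T,\lambda)\in\W$. Let $\rho$ be any productive run from $\lambda(o)$, on a prefix $p$. Apply Lemma \ref{lem:product} repeatedly to the finitely many admissible maps $t\mapsto g_i(t_v)$, where $v$ is a port of $p$. We obtain a frame $P$ of height less than $\omega^\ell$, an admissible map $G_{p,\rho}:[p]\to P$, and homomorphisms $\pi_{v,i}:P\to S_i$ with
\[
\pi_{v,i}(G_{p,\rho}(t))=g_i(t_v).
\]
(If there are no $S_i$, let $P$ have a single point.)

Say that a run $\sigma$ on $p$ is \emph{blocked} at $y\in P$ if $\sigma(v)=\lambda_i(\pi_{v,i}(y))$ for some $v$ and $i$. Since the $g_i$ are refutations, a run blocked at $G_{p,\rho}(t)$ does not extend to an accepting run on $t$.

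Let the runs \emph{allowed} at a point $x\neq o$ of $T$ be all runs on $p$ from $\lambda(x)$, and let $\rho$ be the only run allowed at $o$. We apply Lemma \ref{lem:duality} to
\[
Z=\{(y,x)\in P\times T:\text{every run allowed at $x$ is blocked at $y$}\}.
\]

Suppose first that some homomorphism $f:T\to P$ avoids $Z$. Choose for each $x$ an allowed run $\rho_x$ that is not blocked at $f(x)$. As P2 fails, there are a port $v$, an index $i$ and a homomorphism $e:S_i\to T$ such that $\rho_{e(z)}(v)=\lambda_i(z)$ for all $z$. Let $z$ be a fixed point of $\pi_{v,i}\circ f\circ e$. Then $\rho_{e(z)}$ is blocked at $f(e(z))$, a contradiction.

Hence some homomorphism $h_{p,\rho}:P\to T$ stays inside $Z$. For $t\in[p]$ and $x=h_{p,\rho}(G_{p,\rho}(t))$, it follows that
\begin{itemize}
\item if $x\neq o$, then $t\notin L_{\lambda(x)}$;
\item if $x=o$, then $\rho$ does not extend to an accepting run on $t$.
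\end{itemize}

Now apply Lemma \ref{lem:join} to the countably many pairs $(p,\rho)$. We obtain a frame $S$ of height at most $\omega^\ell+1$, an admissible map $G:\Tr\to S$ and a homomorphism $h:S\to T$.

If $h(G(t))\neq o$, then $t\notin L_{\lambda(h(G(t)))}$. If $h(G(t))=o$, then no productive run from $\lambda(o)$ on a prefix of $t$ extends to an accepting run on $t$, so $t\notin L_{\lambda(o)}$. Thus $G$ is a refutation of the small frame $(S,\lambda\circ h)$, which contradicts $(T,\lambda)\in\W$.

For the last statement, take an automaton in which $L_{q_0}=L$ and $L_{q_1}=\Tr\setminus L$, and identify the label $i$ with $q_i$. A frame $S$ with these labels has a refutation exactly when $L\in\Gamma_S$. \qed
\end{proof}

It remains to count the small frames. For a $\{0,1\}$-labelled frame $S$, let $\bar S$ be obtained by exchanging the two labels. The two parts of Lemma \ref{lem:duality} give
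\begin{equation}\label{eq:semi}
\bar S\not\leq S,\qquad\text{and}\qquad S\leq T\ \text{ or }\ T\leq\bar S.
\end{equation}
Write $S\prec T$ if $S\leq T$ and $\bar S\leq T$. By (\ref{eq:semi}) this implies $T\not\leq S$, so $\prec$ is well-founded by Theorem \ref{thm:km}. For a small $n$-frame $T$ we may therefore define
\[
\|T\|=\sup\{\|S\|+1: S \text{ is a small $n$-frame and } S\prec T\}.
\]
Clearly $\|\bar T\|=\|T\|$, and $S\leq T$ implies $\|S\|\leq\|T\|$.

\begin{lemma}\label{lem:count}
For every $n$ there is an ordinal $\alpha_n<\varepsilon_0$ such that $\|T\|<\alpha_n$ for all small $\{0,1\}$-labelled $n$-frames $T$.
\end{lemma}
\begin{proof}
Let $\theta=\omega^\omega$. We prove the following by induction on the ordinal $\beta$, for all ordinals $\mu$:
\begin{quote}
If $T$ is a small $(n+1)$-frame in which every vertex $u$ satisfies $\|T_u\|<\beta$ or $\|T\up u\|<\mu$, then $\|T\|<\mu+\theta^{2\beta+1}$.
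\end{quote}
Taking $\mu=0$, the lemma then follows with $\alpha_0=1$ and $\alpha_{n+1}=\theta^{2\alpha_n+1}$.

Since the root of $T$ has rank less than $\theta$, it is enough to show that
\[
\|T\up u\|<\mu+\theta^{2\beta}\cdot(\gamma+1)
\]
for every vertex $u$ of rank $\gamma$. We do so by induction on $\gamma$. The case $\|T\up u\|<\mu$ is trivial, so assume that $\delta=\|T_u\|<\beta$. Put $\mu'=\mu+\theta^{2\beta}\cdot\gamma$. Every $u'>u$ has $\|T\up u'\|<\mu'$.

Let $S\prec T\up u$ be small, and fix label-preserving homomorphisms from $S$ and from $\bar S$ to $T\up u$. If both send a vertex $w$ to $u$, then $S_w\prec T_u$ and $\|S_w\|<\delta$. Otherwise one of them sends $w$ to some $u'>u$, and $\|S\up w\|\leq\|T\up u'\|<\mu'$.

By the induction hypothesis for $\delta$, we get $\|S\|<\mu'+\theta^{2\delta+1}$. Hence
\[
\|T\up u\|\leq\mu'+\theta^{2\delta+1}<\mu'+\theta^{2\beta},
\]
as required. \qed
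\end{proof}

\begin{theorem}\label{thm:height}
The Wadge hierarchy of weak tree languages has height $\varepsilon_0$.
\end{theorem}
\begin{proof}
The height is at least $\varepsilon_0$ by \cite{duparcmurlak}. Every weak language is in some $\DB_{n+1}$, and the levels of the weak $\DB_{n+1}$ languages form an initial segment of the hierarchy. So it suffices to show that each of these segments has order type less than $\varepsilon_0$.

For a weak $L\in\DB_{n+1}$, let $r(L)$ be the least value of $\|S\|$ over the small $n$-frames $S$ with $L\in\Gamma_S$. Such frames exist by Theorems \ref{thm:km} and \ref{thm:small}. The function $r$ is monotone, depends only on the level of $L$, and takes values below $\alpha_n$.

Let $L$, $L'$ and $L''$ be weak $\DB_{n+1}$ languages of strictly increasing levels. We show that $r(L)<r(L'')$. By Theorem \ref{thm:wadge}, there is a non-self-dual set $X\geq_W L$ whose level is at most that of $L'$. Let $T$ be the $n$-frame that Theorem \ref{thm:km} gives for $X$. By Theorem \ref{thm:small}, $L\in\Gamma_S$ for some small $S\leq T$.

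Let $S''$ witness $r(L'')$. Neither $L''$ nor its complement is in $\Gamma_T$, so $S''\not\leq S$ and $S''\not\leq\bar S$. By (\ref{eq:semi}) we get $S\prec S''$, and so $r(L)\leq\|S\|<\|S''\|=r(L'')$.

Thus $r$ takes each value on at most two levels, and the segment has order type at most $2\cdot\alpha_n<\varepsilon_0$. \qed
\end{proof}

For $n=1$, Theorem \ref{thm:small} yields a gap that holds for all regular languages:

\begin{corollary}
Every regular tree language in $\DB_2$ lies at a level below $\omega^\omega$ of Hausdorff's difference hierarchy over the open sets.
\end{corollary}
\begin{proof}
Such a language $L$ is weak \cite{cms}. Hence it is defined by an admissible map $g$ to a labelled $1$-frame $S$ of some height $\gamma<\omega^\omega$. For $\beta\leq\gamma$, let $U_\beta$ be the union of the sets $g^{-1}(S\up u)$ with $u$ of rank less than $\beta$. Let $U'_\beta$ also include those with $u$ of rank $\beta$ and label $1$. Then $U_0\subseteq U'_0\subseteq U_1\subseteq\dots$ is a chain of open sets of length $2(\gamma+1)<\omega^\omega$, and $L=\bigcup_\beta(U'_\beta\setminus U_\beta)$. \qed
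\end{proof}

\section{Conclusions and Further Work}
For separating B\"uchi tree languages, arbitrary Borel sets are no more economical than weak automata, at any finite Borel level and at any finite level of the difference hierarchy over it. In particular, weak index and Borel rank coincide. Moreover, weak languages need only frames of height below $\omega^\omega$, which fixes the height of their Wadge hierarchy at $\varepsilon_0$.

The proofs do not give an algorithm for the Borel rank. Theorem \ref{thm:index} shows that $\SB_n$-separability of B\"uchi languages is semidecidable, since one can enumerate the weak automata of the right index and test each of them. To decide it, one would need finite certificates for membership in a persistent class.

Two other questions seem natural. The first is whether Theorem \ref{thm:index} holds for pairs of parity automata. The B\"uchi condition enters in Lemma \ref{lem:limit}, where infinitely many productive steps add up to an accepting run, and I know of no substitute for this. The second is to determine exactly which small frames describe the Wadge degree of a weak language.

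\end{document}
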